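# Optimal bounds on the tunneling conductivity of nanofibre composites with a given degree of alignment

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how far the critical-path conductivity of a dispersion of slender rods can vary when the mean orientational order parameter $\langle S\rangle\ge 0$ is fixed and the uniaxial orientational distribution is otherwise arbitrary. The exponent in the conductivity is inversely proportional to a single eigenvalue. We find the exact range of that eigenvalue, together with the unique best and worst distributions. The ends of the range differ by a factor below 4/3, and this constant is optimal. A further bound involving the standard deviation of the order parameter confines the exponent to a band of width 7% unless the standard deviation is large. The much stronger dependence predicted earlier for well-aligned rods is shown to result from averaging the number of contacts over orientations.

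## 1. Introduction:

Conducting nanofibres in an insulating matrix carry current through a network of tunneling junctions, and aligning the fibres usually lowers the conductivity $\sigma$ [1,2]. Alignment is commonly reported as the mean of $S=P_2(\cos\theta)$, where $\theta$ is the angle between a fibre and the director. Many orientational distribution functions ("ODFs") share the same $\langle S\rangle$, so one needs to know how much this number says about $\sigma$.

Chatterjee and Grimaldi [3] addressed this question by combining the Critical Path Approximation [4] ("CPA") with an angle-dependent tunneling conductance [5] and a lattice analogy for percolation [6]. For the family of ODFs $a+b|\cos\theta|^m$, they found that $\sigma$ falls steeply as the standard deviation $\sigma_S$ of $S$ grows at fixed $\langle S\rangle$. Their threshold is set by the average number of contacts per rod, and the spread they predict in $\ln\sigma$ is an unbounded factor as $\langle S\rangle\to1$.

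Connectedness percolation theory retains the dependence of the number of contacts on orientation, and gives the threshold through a linear integral equation. This equation has been solved, approximately or numerically, for the particular ODFs produced by external fields and nematic ordering [7–10]. An eigenvalue criterion of the same kind has recently been applied in the plane [11]. Broman [12] proved bounds on the threshold for broad classes of ODFs, which fix its scaling with rod length but do not involve $\langle S\rangle$. We know of no earlier determination of the range of thresholds or conductivities compatible with a given order parameter.

Here we find that range exactly for the tunneling exponent, over all uniaxial ODFs, and show how it narrows when $\sigma_S$ is known. The physical assumptions are those of Ref. [3] for unclustered, uncorrelated rods, and no further approximation is made. Section 2 contains the model and the derivations, Section 3 the resulting conductivity bounds and a comparison with earlier work, and Section 4 our conclusions.

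## 2. Model and Theory:

### 2.1. Anisotropic tunneling and the critical path criterion:

The rods have radius $R$, length $L\gg R$ and volume fraction $\phi$. The ODF $f$ is a probability measure on unit vectors $\mathbf u$. It is invariant under $\mathbf u\to-\mathbf u$ and, except in Section 2.7, under rotations about the director. It need not have a density. We write

$$s=\sin^2\theta,\qquad S=1-\tfrac32 s,\qquad q=\langle s\rangle=\tfrac23\,(1-\langle S\rangle), \tag{1}$$

and consider $0\le\langle S\rangle<1$, that is, $0<q\le 2/3$. The model consists of four assumptions.

(i) Two rods with relative angle $\gamma$ and surface separation $2\lambda$ have the conductance [3,5]

$$\frac{\sigma_0\,e^{-4\lambda/\xi}}{\alpha^2+\sin^2\gamma},\qquad \alpha^2=\frac{4\pi R\xi}{L^2}, \tag{2}$$

where $\xi$ is the tunneling length.

(ii) Positions are uncorrelated, and the contact volume has its slender-rod value $4L^2\lambda\sin\gamma$. In particular, the limit $\langle S\rangle\to1$ is taken after $L/R\to\infty$.

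(iii) Closed loops are neglected.

(iv) The conductivity $\sigma$ is the largest cutoff for which the junctions with conductance above the cutoff percolate.

Put the cutoff at $\sigma_0e^{-t}$. The contacts of a rod $\mathbf u$ with rods of direction $\mathbf v$ then form a Poisson process of intensity $\Theta^{-1}\psi_t(\sin\gamma)\,df(\mathbf v)$, where

$$\psi_t(x)=x\,\max\{0,\;t-\ln(\alpha^2+x^2)\},\qquad \Theta=\frac{\pi R^2}{\phi L\xi}. \tag{3}$$

A cluster is therefore a multi-type branching process. For a bounded, symmetric, non-negative kernel $k$, the norm of the associated operator on $L^2(f)$ is its largest eigenvalue,

$$\|k\|_f=\max_{\langle h^2\rangle=1}\iint k(\mathbf u,\mathbf v)\,h(\mathbf u)h(\mathbf v)\,df(\mathbf u)\,df(\mathbf v). \tag{4}$$

The maximizer $h$ can be taken non-negative. A Poisson branching process with kernel $k$ survives with positive probability if and only if $\|k\|_f>1$ (Ref. [13], Theorem 6.1). This is also the criterion underlying Refs. [7–10]. Hence

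$$\sigma=\sigma_0e^{-t_c},\qquad t_c=\inf\{t:\ \|\psi_t(\sin\gamma)\|_f>\Theta\}. \tag{5}$$

The average-contact rule of Ref. [3] amounts to restricting equation (4) to $h=1$.

### 2.2. Reduction to a single eigenvalue:

Define the purely geometric quantity

$$\Lambda=\Lambda[f]=\|\sin\gamma\|_f . \tag{6}$$

If the denominator in equation (2) is dropped, then $\sigma=\sigma_0e^{-\Theta/\Lambda}$ exactly. Likewise, the percolation threshold for a fixed range $\lambda$ is $\phi_c=\pi R^2/(4L\lambda\Lambda)$.

The angular factor in equation (2) changes only the prefactor. Specifically, for any number $\ell$ with $\Lambda\le \ell\le\Theta/2$,

$$\frac{e^{-\Theta/\Lambda}}{1+\alpha^2}\;\le\;\frac{\sigma}{\sigma_0}\;\le\;\frac{e^{-\Theta/\ell}}{\alpha^2+\ell^2}. \tag{7}$$

The left inequality follows from $\psi_t(x)\ge x\,[t-\ln(1+\alpha^2)]$ for $0\le x\le1$.

For the right inequality, set $t=\Theta/\ell+\ln(\alpha^2+\ell^2)$. The function $x\,[t-\ln(\alpha^2+x^2)]$ is concave for $x\ge0$ and equals $\Theta$ at $x=\ell$. Its tangent there is $c_1x+c_0$, with

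$$c_1=\frac{\Theta}{\ell}-\frac{2\ell^2}{\alpha^2+\ell^2}\ge0,\qquad c_0=\frac{2\ell^3}{\alpha^2+\ell^2}\ge0 .$$

Thus $\psi_t(x)\le c_1x+c_0$. Since $\|1\|_f=1$, we obtain $\|\psi_t\|_f\le c_1\Lambda+c_0\le c_1\ell+c_0=\Theta$. So $t_c\ge t$, as claimed.

### 2.3. A minimum principle:

For finite signed measures on the sphere, let

$$E(\mu,\nu)=\iint\sin\gamma\;d\mu(\mathbf u)\,d\nu(\mathbf v).$$

We use the classical fact (cf. Ref. [14]) that this form has only one positive direction. It follows from the uniformly convergent binomial series

$$\sin\gamma=1-\sum_{n\ge1}a_n(\mathbf u\cdot\mathbf v)^{2n},\qquad a_n>0, \tag{8}$$

in which every power of $\mathbf u\cdot\mathbf v$ is a positive semidefinite kernel. If $\eta$ has total mass zero, then

$$E(\eta,\eta)=-\sum_n a_n\Big|\int\mathbf u^{\otimes 2n}\,d\eta\Big|^2\le0 .$$

If $\eta$ is also even, equality forces all its moments to vanish, so that $\eta=0$.

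For even $\mu$ and $\nu$ with $E(\nu,\nu)>0$, this yields the reversed Cauchy–Schwarz inequality

$$E(\mu,\mu)\,E(\nu,\nu)\le E(\mu,\nu)^2, \tag{9}$$

with equality only if $\mu$ is a multiple of $\nu$. Indeed, if the left side is at least the right side, then $E$ is positive semidefinite on the span of $\mu$ and $\nu$. The combination $\mu-c\nu$ of zero mass must then vanish.

Now take $\mu=hf$, where $h$ is the normalized principal eigenfunction, which is even. Then $E(\mu,\mu)=\Lambda$. Bounding $E(\mu,\nu)^2$ by the ordinary Cauchy–Schwarz inequality in $L^2(f)$ gives

$$\Lambda[f]=\min_{\nu:\,E(\nu,\nu)>0}\ \frac{\langle (K\nu)^2\rangle}{E(\nu,\nu)},\qquad K\nu(\mathbf u)=\int\sin\gamma\;d\nu(\mathbf v). \tag{10}$$

The minimum is attained at $\nu=hf$. Equation (10) expresses $\Lambda$ as a minimum of continuous linear functionals of $f$. Hence $\Lambda$ is concave and upper semicontinuous in $f$.

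### 2.4. The most favourable orientational distribution:

We show that the largest value of $\Lambda$ at given $q$ is

$$\boxed{\ \Lambda_+=\min_{T\ge0}\ \frac{\pi T\,(1+qT^2)}{3T+(1+3T^2)\arctan T}\ } \tag{11}$$

where the fraction has the value $\pi/4$ at $T=0$. The idea is to find trial measures for which $(K\nu)^2$ is linear in $s$, because the average in equation (10) then depends on $f$ only through $q$.

Write $T=\tan\beta$ with $0\le\beta<\pi/2$, and set $g(\theta)=(1-\sin^2\beta\cos^2\theta)^{1/2}$. Define

$$F(y)=\sum_{j\ge0}(j+1)\frac{4^j}{\binom{2j}{j}}\,y^j,\qquad\text{so that}\qquad F(\sin^2\chi)=\frac{2+\sin^2\chi+3\chi\tan\chi}{2\cos^4\chi}. \tag{12}$$

The closed form follows by applying $(d/dy)\,y$ to the standard series

$$\sum_{j\ge0}\frac{4^jy^j}{\binom{2j}{j}}=\frac1{1-y}+\frac{\sqrt y\,\arcsin\sqrt y}{(1-y)^{3/2}} .$$

Let $\omega$ be the uniform probability measure on the sphere, and let $d\nu=F(\sin^2\beta\cos^2\theta)\,d\omega$. We claim that

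$$K\nu=Cg,\qquad C=\frac{\pi}{4\cos^3\beta}. \tag{13}$$

To prove this, we use the known factorization of the sine transform into a great-circle average and a cosine transform [15]. The quantity $\sin\gamma$ is $\pi/2$ times the average of $|\mathbf n\cdot\mathbf u|$ over unit vectors $\mathbf n\perp\mathbf v$. The law of a uniformly chosen orthonormal pair $(\mathbf v,\mathbf n)$ is symmetric, so we may first average $F$ over $\mathbf v\perp\mathbf n$.

On that circle, the mean of $\cos^{2j}\theta_{\mathbf v}$ is $4^{-j}\binom{2j}{j}\sin^{2j}\theta_{\mathbf n}$. By equation (12), the mean of $F$ is therefore

$$(1-\sin^2\beta\,\sin^2\theta_{\mathbf n})^{-2}=|A\mathbf n|^{-4},\qquad A=\mathrm{diag}(\cos\beta,\cos\beta,1).$$

The map $\mathbf n\mapsto\mathbf n'=A\mathbf n/|A\mathbf n|$ has Jacobian $\det A/|A\mathbf n|^3$. Consequently

$$K\nu(\mathbf u)=\frac\pi2\int\frac{|\mathbf n\cdot\mathbf u|}{|A\mathbf n|^4}\,d\omega(\mathbf n)=\frac{\pi}{2\det A}\int|\mathbf n'\cdot A^{-1}\mathbf u|\,d\omega(\mathbf n')=\frac{\pi\,|A^{-1}\mathbf u|}{4\det A}.$$

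Since $|A^{-1}\mathbf u|=g/\cos\beta$ and $\det A=\cos^2\beta$, this is equation (13).

It follows that $E(\nu,\nu)=CW$ with $W=\int g\,d\nu$. The substitution $\sin\chi=\sin\beta\,|\cos\theta|$ gives

$$W=\frac1{\sin\beta}\int_0^\beta\frac{2+\sin^2\chi+3\chi\tan\chi}{2\cos^2\chi}\,d\chi=\frac{3T+(1+3T^2)\beta}{4\sin\beta}. \tag{14}$$

Also, $\langle g^2\rangle=\cos^2\beta\,(1+qT^2)$ for every ODF. Equation (10) now gives $\Lambda\le C\langle g^2\rangle/W$, which is the fraction in equation (11).

To see that the bound is attained, consider the ODF

$$df_\beta=\frac{F(\sin^2\beta\cos^2\theta)}{Z\,g(\theta)}\,d\omega, \tag{15}$$

where $Z$ is the normalizing constant. By equation (13), $g$ is an eigenfunction for this ODF with eigenvalue $C/Z$. Moreover $\langle g^2\rangle=W/Z$, so the upper bound also equals $C/Z$.

The distribution $f_0$ is isotropic, with $q=2/3$. As $\beta\to\pi/2$, the function $F/g\ge g^{-5}$ stays bounded away from the poles while its integral diverges, so $q\to0$. By continuity, every $q\in(0,2/3]$ is realized by some $f_\beta$. This proves equation (11).

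The maximizer is unique. For any ODF attaining the bound, equality in (9) requires $hf\propto\nu$, and equality in the ordinary Cauchy–Schwarz inequality requires $h\propto g$. Together these give $f=f_\beta$.

In the small-angle limit, $\nu$ has the profile $(q+\theta^2)^{-5/2}$. This is the known optimizer of the planar reversed Hardy–Littlewood–Sobolev inequality [16,17], which suggested our choice of trial measure.

### 2.5. The standard deviation and the least favourable distribution:

We next prove a lower bound that depends on both $\langle S\rangle$ and $\sigma_S$:

$$\boxed{\ \Lambda\ \ge\ \sqrt{\frac{1-\langle S\rangle^2}{3}}\;G\big(\min\{M,M_*\}\big)\ } \tag{16}$$

where

$$G(y)=\frac{2y}{\pi}+\sqrt{1-\Big(1-\frac4{\pi^2}\Big)y^2},\qquad M^2=\frac{1-\sigma_S^2/(1-\langle S\rangle^2)}{1+\sigma_S^2/(1-\langle S\rangle)^2},\qquad M_*=\frac{16}{\pi^2}-1. \tag{17}$$

The function $G$ is strictly concave on $[0,1]$, and $G(M_*)=G(1)=4/\pi$. It is therefore strictly increasing on $[0,M_*]$. Numerically, $M_*\approx0.621$. The proof has four steps.

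*Step 1: two trace identities.* Expand $\sin\gamma$ in the relative azimuth $\varphi$ of the two rods:

$$\sin\gamma=\sum_{j\in\mathbb Z}K_j(\theta,\theta')\,e^{ij\varphi},$$

where the $K_j$ are real and symmetric. Averaging a non-negative principal eigenfunction over azimuth gives another one, so $\Lambda$ is also the largest eigenvalue of $K_0$.

By equation (8), $K_0$ equals 1 minus a continuous positive semidefinite kernel. Its remaining eigenvalues $-\mu_i$ are therefore non-positive, and Mercer's theorem applies. Writing $d(s)=K_0(\theta,\theta)$, and using double brackets for the average over two rods, we have

$$\Lambda-\sum_i\mu_i=\langle d\rangle,\qquad \Lambda^2+\sum_i\mu_i^2=\langle\langle K_0^2\rangle\rangle .$$

Since $\sum\mu_i^2\le(\sum\mu_i)^2$, it follows that

$$\Lambda\ge\langle d\rangle,\qquad \langle\langle K_0^2\rangle\rangle\le\Lambda^2+(\Lambda-\langle d\rangle)^2. \tag{18}$$

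*Step 2: the other azimuthal modes.* The azimuthal mean of $\sin^2\gamma$ is $s+s'-\frac32ss'$. By Parseval's identity,

$$K_0^2=s+s'-\tfrac32ss'-V(\theta,\theta'),\qquad V=\sum_{j\ne0}K_j^2 .$$

For $j\neq0$, a measure proportional to $e^{ij\varphi}$ on each of several cones has zero mass. Section 2.3, applied to its real and imaginary parts, shows that $-K_j$ is positive semidefinite. Hence $K_j(\theta,\theta')^2\le K_j(\theta,\theta)K_j(\theta',\theta')$. Summing over $j$ with the Cauchy–Schwarz inequality gives

$$V(\theta,\theta')\le\sqrt{V(\theta,\theta)\,V(\theta',\theta')}. \tag{19}$$

*Step 3: two rods on the same cone.* For such rods, $\sin(\gamma/2)=\sqrt s\,|\sin(\varphi/2)|$. Substitute $c=\cos(\varphi/2)$ and apply Jensen's inequality to the integrand, which is convex in $c$:

$$d(s)=\frac4\pi\sqrt s\int_0^1\sqrt{1-s+sc^2}\;dc\ \ge\ \frac4\pi\,w(s),\qquad w(s)=\sqrt{s-\tfrac34s^2}. \tag{20}$$

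It follows that $V(\theta,\theta)=2w^2-d^2\le(2-16/\pi^2)\,w^2$.

Put $B=w(q)=\sqrt{(1-\langle S\rangle^2)/3}$ and $\bar w=\langle w\rangle$. Then $\langle\langle\sin^2\gamma\rangle\rangle=2B^2$ and $\Lambda\ge\langle d\rangle\ge4\bar w/\pi$. Equations (18)–(20) combine to give

$$2B^2-\Big(2-\frac{16}{\pi^2}\Big)\bar w^2\le\Lambda^2+\Big(\Lambda-\frac4\pi\bar w\Big)^2 .$$

This rearranges to $(\Lambda-2\bar w/\pi)^2\ge B^2-(1-4/\pi^2)\bar w^2$. Since $\Lambda\ge2\bar w/\pi$, we obtain

$$\Lambda\ge B\,G(\bar w/B). \tag{21}$$

*Step 4: the range of $\bar w$.* Concavity of $w$ gives $\bar w\le B$. The function $r(s)=w(s)/s=(1/s-3/4)^{1/2}$ is convex on $(0,1]$, because $r''=3(1-s)/(4s^4r^3)$. Jensen's inequality for the probability measure $s\,df/q$ then gives

$$\bar w\ge q\,r(s_1),\qquad s_1=\langle s^2\rangle/q .$$

By equation (1), $r(s_1)/r(q)=M$. Hence $M\le\bar w/B\le1$. The minimum of the concave function $G$ on $[M,1]$ lies at an endpoint, and equation (16) follows.

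We can now minimize over $\sigma_S$. Since $s_1\le1$, we have $M\ge q/(2B)$. For $q\le2/3$, moreover, $q/(2B)\le1/\sqrt3<M_*$. Inserting this smallest value of $M$ into equation (16) gives $\Lambda\ge\Lambda_-$, where

$$\boxed{\ \Lambda_-=\frac q\pi+\sqrt{q(1-q)+\frac{q^2}{\pi^2}}\ } \tag{22}$$

The inequality is strict unless $s_1=1$. In that case a fraction $1-q$ of the rods lies along the director, and the rest are spread uniformly in the perpendicular plane. For this ODF, which we call $f_-$, the operator $K_0$ is the matrix

$$\begin{pmatrix}0&q\\1-q&2q/\pi\end{pmatrix},$$

whose positive eigenvalue is $\Lambda_-$. Thus $f_-$ is the unique minimizer. Along mixtures of $f_-$ and $f_\beta$, $\Lambda$ varies continuously and takes every intermediate value. The range of $\Lambda$ is therefore exactly $[\Lambda_-,\Lambda_+]$.

Equation (16) is also asymptotically optimal for every fixed value of $\kappa=1+\sigma_S^2/(1-\langle S\rangle)^2$ as $\langle S\rangle\to1$. In this limit $M\to\kappa^{-1/2}$, $B\sim\sqrt q$, and $d(s)\sim4\sqrt s/\pi$ for small $s$. There are two cases.

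- If $\kappa^{-1/2}\le M_*$, place a fraction $1/\kappa$ of the rods on the cone $s=\kappa q$ and the rest along the director. The corresponding $2\times2$ matrix gives $\Lambda/\sqrt q\to G(\kappa^{-1/2})$.
- Otherwise, place a fraction $O(q^2)$ in the perpendicular plane to supply the variance, and the rest on a cone with $s\sim q$. In the symmetrized matrix, the cone–cone entry is asymptotic to $4\sqrt q/\pi$ and all other entries are $O(q)$. Thus $\Lambda/\sqrt q\to4/\pi$.

### 2.6. The width of the allowed interval:

Two elementary estimates make equation (11) easier to use. The first is

$$\Lambda_+\le\frac\pi4\sqrt{1-\langle S\rangle^2}. \tag{23}$$

Choose $T^2=\langle S\rangle/q$, and put $\rho=(1+4T^2/3)^{1/2}$. Then $\rho^2=(1+\langle S\rangle)/(1-\langle S\rangle)$ and $1+qT^2=1+\langle S\rangle$. It suffices to show that the denominator in equation (11) is at least $4\rho T$. Equivalently, we need

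$$\Delta(T)=\arctan T-\frac{T(4\rho-3)}{1+3T^2}\ge0 .$$

This holds because $\Delta(0)=0$, $\rho\ge1$, and

$$\Delta'(T)=\frac{16(\rho-1)^2(3\rho^2+6\rho-5)}{\rho\,(3\rho^2+1)(9\rho^2-5)^2}\ge0 .$$

The second estimate is

$$\frac{\Lambda_+}{\Lambda_-}<\frac43,\qquad\text{with}\qquad\frac{\Lambda_+}{\Lambda_-}\to\frac43\quad\text{as }\langle S\rangle\to1. \tag{24}$$

Choosing $T=q^{-1/2}$ and using $\arctan T>\pi/2-1/T$ gives $\Lambda_+<\frac43\sqrt q$. On the other side, $\Lambda_-$ is the positive root of $P(y)=y^2-2qy/\pi-q(1-q)$, and

$$P(\sqrt q)=q^{3/2}(\sqrt q-2/\pi),\qquad P(2/\pi)=(1-q)(4/\pi^2-q).$$

If $q\le4/\pi^2$, then $\Lambda_-\ge\sqrt q$, and the inequality follows. Otherwise $\Lambda_-\ge2/\pi$ and $\Lambda_+\le\pi/4$, so the ratio is at most $\pi^2/8<4/3$.

As $q\to0$, we have $\Lambda_+\to0$, so the minimizing $T$ in equation (11) must diverge. The fraction is then asymptotic to $\frac23(T^{-1}+qT)\ge\frac43\sqrt q$. Since $\Lambda_-\sim\sqrt q$, the limit in equation (24) follows.

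### 2.7. Dispersions without azimuthal symmetry:

The upper bound in Section 2.4 did not use azimuthal symmetry, so $\Lambda\le\Lambda_+$ holds for biaxial ODFs as well.

There is also an optimal lower bound in this setting. Let $Q_1,Q_2,Q_3$ be the eigenvalues of $\langle\mathbf u\mathbf u^{\mathsf T}\rangle$. The least possible $\Lambda$ is the largest root of

$$y^3-(Q_1Q_2+Q_2Q_3+Q_3Q_1)\,y-2Q_1Q_2Q_3=0. \tag{25}$$

To see this, work in the principal axes and take $h(\mathbf u)=|D\mathbf u|$, with $D=\mathrm{diag}(D_1,D_2,D_3)$ non-negative. Then

$$|\mathbf u\times\mathbf v|\,|D\mathbf u|\,|D\mathbf v|\ \ge\ (\mathbf u\times\mathbf v)\cdot(D\mathbf u\times D\mathbf v)=\sum_{i<j}D_iD_j(u_iv_j-u_jv_i)^2 .$$

Averaging over both rods gives

$$\Lambda\ge\frac{\sum_{i\ne j}D_iD_jQ_iQ_j}{\sum_iD_i^2Q_i}.$$

The maximum of this quotient over $D$ is exactly $\Lambda$ for rods placed along the three principal axes with weights $Q_i$. That ODF has the characteristic equation (25).

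## 3. Results:

Equations (7), (11) and (22) give our main result. If $\Theta\ge\pi/2$, every uniaxial ODF with $0\le\langle S\rangle<1$ satisfies

$$\boxed{\ \frac{e^{-\Theta/\Lambda_-}}{1+\alpha^2}\ \le\ \frac{\sigma}{\sigma_0}\ \le\ \frac{e^{-\Theta/\Lambda_+}}{\alpha^2+\Lambda_+^2}\ } \tag{26}$$

Neither exponent can be improved. Equation (7) with $\ell=\Lambda$ shows that $f_-$ and $f_\beta$ attain the two bounds up to factors that do not depend on $\phi$. For angle-independent tunneling, the interval $[e^{-\Theta/\Lambda_-},e^{-\Theta/\Lambda_+}]$ is the exact range of $\sigma/\sigma_0$.

The condition on $\Theta$ is met for the parameters of Ref. [3], namely $L=200R$ and $\xi=0.2R$, when $\phi\le0.05$. By equation (24), $\langle S\rangle$ alone fixes both the tunneling exponent and the percolation threshold to within a factor of 4/3.

Knowledge of $\sigma_S$ can narrow this considerably. Whenever $M\ge M_*$, equations (16) and (23) give

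$$\frac{4}{\pi\sqrt3}\sqrt{1-\langle S\rangle^2}\ \le\ \Lambda\ \le\ \frac\pi4\sqrt{1-\langle S\rangle^2}. \tag{27}$$

The two constants are 0.735 and 0.785, which differ by less than 7%. The condition $M\ge M_*$ holds for $\sigma_S/(1-\langle S\rangle)$ up to 0.66 at $\langle S\rangle=0$, and up to 1.26 as $\langle S\rangle\to1$. It includes every ODF proportional to $|\cos\theta|^m$ with $m\ge0$, for which $M^2=(m+2)/(2m+3)>1/2$.

As an independent check, consider the Gaussian ODF deep in the nematic phase. The variational threshold of Ref. [9], a connectivity range of 0.2368 rod diameters, corresponds to $\Lambda\approx1.323\sqrt q$. This lies between our limiting bounds $(4/\pi)\sqrt q$ and $(4/3)\sqrt q$.

Table 1 evaluates the formulas. Its last column is the quantity that plays the role of $\Lambda$ in Ref. [3] for $m\to\infty$, namely $\langle\langle\sin\gamma\rangle\rangle=\frac\pi4(1-\langle S\rangle^2)$.

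**Table 1.** The allowed range of $\Lambda$.

| $\langle S\rangle$ | $\Lambda_-$ | $\Lambda_+$ | Lower bound if $M\ge M_*$ | Ref. [3], $m\to\infty$ |
|---|---|---|---|---|
| 0 | 0.729 | 0.785 | 0.735 | 0.785 |
| 0.4 | 0.633 | 0.716 | 0.674 | 0.660 |
| 0.8 | 0.385 | 0.464 | 0.441 | 0.283 |
| 0.95 | 0.190 | 0.241 | 0.230 | 0.077 |

At strong alignment, the average-contact value lies below what any ODF can produce. It vanishes in proportion to $1-\langle S\rangle$, whereas $\Lambda$ is always of order $(1-\langle S\rangle)^{1/2}$. The reason is that, for $m\to\infty$, the few misaligned rods have many more contacts than the typical rod. They act as hubs, and an average over all rods understates their contribution.

The consequences for $\sigma$ are large. For the parameters above, with $\phi=0.01$ and $\langle S\rangle=0.8$, equation (26) gives

$$-8.9<\log_{10}(\sigma/\sigma_0)<-6.6$$

for every uniaxial ODF. The average-contact rule gives about $-12$ for $m\to\infty$, three decades below the lower bound. The dependence on $\sigma_S$ identified in Ref. [3] is therefore real, but it is much weaker than predicted there.

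That dependence is also not monotonic. The worst ODF, $f_-$, has the largest possible variance. The best ODF, $f_\beta$, has a positive density, so its variance lies strictly between zero and the maximum. By Section 2.3, the largest $\Lambda$ at fixed $\langle S\rangle$ and $\sigma_S^2$ is attained and is a concave function of $\sigma_S^2$. Since $f_\beta$ is the unique maximizer, this function first rises strictly and then falls strictly. As $\langle S\rangle\to1$, the values of $\Lambda/\sqrt q$ at zero, optimal and maximal variance tend to $4/\pi$, $4/3$ and $1$, respectively.

Finally, Ref. [3] suggested that changes in $\sigma_S$ might contribute to the conductivity maxima observed at partial alignment [1,2]. Our bounds limit this mechanism. Taking $\ell=\pi/4$ in equation (7) gives $\sigma/\sigma_0\le(16/\pi^2)\,e^{-4\Theta/\pi}$ for every ODF. For isotropic rods the eigenfunction is constant, and $\sigma/\sigma_0=(4/e)\,e^{-4\Theta/\pi}$ as $\alpha\to0$, a prefactor also found in Ref. [5]. In this limit, no ODF can exceed the isotropic conductivity by more than the factor $4e/\pi^2\approx1.10$. A larger enhancement must come from effects outside the model, such as clustering or the direction-dependent prefactors that the CPA omits.

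## 4. Summary and Conclusions:

We have found the exact range of the tunneling exponent and percolation threshold of slender rods over all uniaxial ODFs with a given $\langle S\rangle\ge0$. Both extremal distributions are explicit and unique. The range spans a factor below 4/3, and it shrinks to less than 7% when the standard deviation of the order parameter is moderate. The angular dependence of the junction conductance enters only through prefactors, which are bounded in equation (26).

These statements are proved within assumptions (i)–(iv). We have not derived the CPA or the neglect of loops from a microscopic resistor network, and clustering and finite-aspect-ratio corrections are not included. The bound involving $\sigma_S$ holds for all $0\le\langle S\rangle<1$, but we have shown it to be optimal only at maximal variance and in the limit of strong alignment. The exact range with both $\langle S\rangle$ and $\sigma_S$ prescribed remains open.
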